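\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
\textbf{GREEDY LATTICE REDUCTION IS POLYNOMIAL\\ EXACTLY UP TO DIMENSION SIX}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the greedy lattice basis reduction algorithm, in a fixed dimension $d$, runs in polynomial time if $d\leq6$ and takes exponential time in the worst case if $d\geq7$.
\end{abstract}

\section{Introduction}

For linearly independent vectors $b_1,\ldots,b_d$ of a Euclidean space, write $L(b_1,\ldots,b_d)$ for the lattice they generate and $\lambda_1$ for its first successive minimum. We call the basis \textit{reduced} if $|b_1|\leq\ldots\leq|b_d|$ and every $b_k$ is a shortest vector of the coset $b_k+L(b_1,\ldots,b_{k-1})$.

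The \textit{greedy algorithm} $G_d$ finds such a basis. The algorithm $G_1$ returns its input. For $d\geq2$, a \textit{pass} of $G_d$ consists of three steps:
\begin{enumerate}
\item sort the vectors so that $|b_1|\leq\ldots\leq|b_d|$;
\item replace $b_1,\ldots,b_{d-1}$ by the output of $G_{d-1}$ on these vectors;
\item replace $b_d$ by a shortest vector of $b_d+L(b_1,\ldots,b_{d-1})$.
\end{enumerate}
If now $|b_d|\geq|b_{d-1}|$, the pass is \textit{final} and the algorithm stops. Otherwise a new pass begins. Ties may be broken arbitrarily. For every $k$, the $k$-th smallest length in the basis never increases. A non-final pass strictly shortens $b_d$, so the algorithm terminates, and by induction its output is reduced. Let $T$ be the number of executions of step 3 on all levels of the recursion. In a fixed dimension this step takes polynomial time on integer vectors \cite{Kan}, so the running time is polynomial precisely when $T$ is.

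We recall what is known about $T$. The algorithm $G_2$ is the classical procedure of Lagrange and Gauss, for which $T$ is at most linear in the bit length of the input; see \cite{Val} for a precise analysis. The next dimension was treated by Semaev.

\bigskip

\textbf{Theorem A} (\cite{Sem}). \textit{On integer bases, $G_3$ can be implemented with quadratic bit complexity.}

\bigskip

Nguyen and Stehl\'e formulated the algorithm for all $d$ and went one dimension further.

\bigskip

\textbf{Theorem B} (\cite{NS1}, \cite{NS2}). \textit{Let $d\leq4$. The output of $G_d$ attains all successive minima of the lattice, and on integer bases $G_d$ can be implemented with quadratic bit complexity.}

\bigskip

They also showed that a reduced basis in dimension five may be arbitrarily far from orthogonal, and their analysis stops there. To our knowledge, it has remained open for every $d\geq5$ whether $G_d$ is polynomial. The difficulty is that the algorithm accepts any improvement, however small. The LLL algorithm with optimal parameter has the same feature, and for it the question was answered by Akhavi and by H.~W.~Lenstra.

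\bigskip

\textbf{Theorem C} (\cite{Akh}, \cite{Len}). \textit{In every fixed dimension, the LLL algorithm with Lov\'asz parameter $1$ runs in polynomial time.}

\bigskip

Here we answer the question for the greedy algorithm in all dimensions. The analogue of Theorem C turns out to be false.

\bigskip

\textbf{Theorem.} \textit{If $d\leq6$, then for every basis $b_1,\ldots,b_d$
$$T\ll1+\log\frac{\max_i|b_i|}{\lambda_1}.$$
If $d\geq7$, then for every integer $N\geq2$ there is a basis consisting of vectors of $\Z^d$, with coordinates at most $9N$ in absolute value, for which
$$T\geq N-1.$$
Both assertions hold however ties are broken.}

\bigskip

Since $\lambda_1\geq1$ for integer bases, $G_d$ is polynomial if and only if $d\leq6$. The threshold has a simple origin. The centre of the unit cube in $\R^{d-2}$ is at distance greater than $1$ from the vertices exactly when $d\geq7$. For $d=6$ this distance equals $1$, and most of our work is spent on this boundary case.

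The upper bound comes from the following statement, which says that the longest vector of the basis cannot keep almost the same length for long.

\bigskip

\textbf{The Key Lemma.} \textit{There are absolute constants $\e\in(0,1/2)$ and $K$ with the following property. Let $2\leq d\leq6$ and $\rho>0$. In any run of $G_d$, at most $K$ non-final passes on the top level of the recursion end with}
$$(1-\e)\rho<\max_i|b_i|\leq\rho.$$

\bigskip

The general plan of separating the steps which gain a constant factor from a bounded number of other steps is that of \cite{Akh}, \cite{Len} and of the ``global approach'' in \cite{NS2}. There the other steps are controlled because the basis is nearly orthogonal, which is not available to us. We first count the passes that correspond to short vectors of the dual lattice. In the remaining passes four basis vectors are shown to be almost orthonormal, and a long sequence of such passes is excluded by comparing their Gram matrices. The argument uses compactness and gives no explicit values of $\e$ and $K$.

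Section 2 contains the proof of the Key Lemma, and Section 3 that of the Theorem.

\section{Proof of the Key Lemma}

We begin with two inequalities. Let $g_1,\ldots,g_r$ be linearly independent vectors with span $W$ and Gram--Schmidt vectors $g_i^*$. Rounding one coordinate at a time, as in \cite{Bab}, gives for every vector $w$
\begin{equation}\label{babai}
\min_{z\in w+L(g_1,\ldots,g_r)}|z|^2\leq\dist(w,W)^2+\frac14\sum_{i=1}^r|g_i^*|^2.
\end{equation}

Next, for vectors $f_1,\ldots,f_4$ and $\sigma\in\{\pm1\}^4$ put $u(\sigma)=\frac12\sum_i\sigma_if_i$. Suppose that $|f_i|^2\leq R$ for all $i$, and that a vector $c$ satisfies $|c+u(\sigma)|^2\geq R-E$ for all $\sigma$. Put $\Delta=|c|^2+E$. The function
\begin{equation}\label{P}
P(\sigma)=|c+u(\sigma)|^2-R+E=P_0+\sum_i\sigma_i\ip{c}{f_i}+\frac12\sum_{i<l}\sigma_i\sigma_l\ip{f_i}{f_l}
\end{equation}
is non-negative and has mean value $P_0=\Delta-\frac14\sum_i(R-|f_i|^2)$. No coefficient of such a function exceeds $P_0$ in absolute value. Hence
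\begin{equation}\label{gram}
|\ip{c}{f_i}|\leq\Delta,\qquad|\ip{f_i}{f_l}|\leq2\Delta\quad(i\neq l),\qquad0\leq R-|f_i|^2\leq4\Delta.
\end{equation}

The proof rests on three lemmas. In the first two, $f_1,\ldots,f_4$ are linearly independent vectors of length at most $1$, $F$ is the lattice they generate, and $V$ is their span.

\begin{lem}\label{L1}
Suppose that $a=\dist(w,V)\leq1/3$ and that all vectors of $w+F$ have length at least $1$. Then there is $c\in w+\frac12\sum_if_i+F$ whose projection $c_V$ to $V$ satisfies $|c_V|\leq2a|c|$. Consequently
$$|c|^2\leq\frac{a^2}{1-4a^2}\leq\frac95a^2.$$
\end{lem}

\begin{lem}\label{L2}
Let $x,y$ be unit vectors whose projections to $V^\perp$ are linearly dependent. Suppose that all vectors of $x+\Z y+F$ and of $y+\Z x+F$ have length at least $1$. Then one of the vectors $x$, $y$, $x+y$, $x-y$ lies in $V$.
\end{lem}

\begin{lem}\label{L3}
For a lattice $M$ of rank five, the length of the last vector of a reduced basis of $M$ takes $O(1)$ values in $[1/2,1]$. The implied constant is absolute.
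\end{lem}

\subsection{Proof of Lemma 1}

Choose $c$ in the given coset so that $c_V=\sum_i\delta_if_i$ with $|\delta_i|\leq1/2$. Fix $i$. The coset $w+F$ contains a vector whose projection to $V$ has $i$-th coordinate $\pm(1/2-|\delta_i|)$. We apply (\ref{babai}) to this vector and to the three vectors $f_l$, $l\neq i$, and obtain
$$1\leq a^2+\left(\frac12-|\delta_i|\right)^2+\frac34.$$
Thus $|\delta_i|(1-|\delta_i|)\leq a^2\leq1/9$. This forces $|\delta_i|<1/3$, and then $|\delta_i|\leq\frac32a^2$.

All vectors $c+u(\sigma)$ lie in $w+F$. So the function (\ref{P}) with $R=1$, $E=0$ is non-negative and has mean value at most $|c|^2$. Choose $\tau_i=\pm1$ with $\tau_i\ip{c}{f_i}\geq0$ and put $S(\sigma)=\sgn\sum_i\tau_i\sigma_i$, where $\sgn0=0$. The function $S$ is odd, and the mean value of $\sigma_iS(\sigma)$ is $\frac38\tau_i$. Averaging the inequality $PS\leq P$, we get
$$\frac38\sum_i|\ip{c}{f_i}|\leq|c|^2.$$
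Therefore
$$|c_V|^2=\sum_i\delta_i\ip{c}{f_i}\leq\frac32a^2\cdot\frac83|c|^2=4a^2|c|^2.$$
The last assertion follows from $|c|^2=a^2+|c_V|^2$.

\subsection{Proof of Lemma 2}

Assume that none of the four vectors lies in $V$. We may interchange $x$ and $y$ and change their signs. So we may assume that their projections to $V^\perp$ are $\bar x=t\bar y$ with $t>1$ and $h=|\bar y|>0$. Note that $th\leq1$. We obtain a contradiction in each of three ranges of $t$.

\smallskip

Let $t>3$, so that $h<1/3$, and put $k=\lfloor t\rfloor$. The distances from $x-ky$ and $x-(k+1)y$ to $V$ add up to $h$. Let $c$ and $c'$ be the vectors which Lemma \ref{L1} assigns to them. Then $c-c'\in y+F$, while $|c-c'|\leq\sqrt{9/5}\,h<1$. This is impossible.

\smallskip

Let $3/2\leq t\leq3$. The distance from $x-2y$ to $V$ is $|t-2|h\leq th/3\leq1/3$, and Lemma \ref{L1} gives a vector $c$ with $|c|^2\leq1/5$. Since $|c\pm u(\sigma)|\geq1$, we have $|u(\sigma)|^2\geq1-|c|^2$ for all $\sigma$. Every $\sigma$ is one of four pairwise orthogonal sign vectors, and the sum of $|u|^2$ over these four equals $\sum_i|f_i|^2\leq4$. Hence $|u(\sigma)|^2\leq1+3|c|^2$, and
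\begin{equation}\label{three}
|c+u(\sigma)|^2=2|c|^2+2|u(\sigma)|^2-|c-u(\sigma)|^2\leq1+8|c|^2<3.
\end{equation}
The sixteen vectors $c+u(\sigma)$ represent all classes of $x-2y+F$ modulo $2F$. Thus one of them, say $b$, lies in $x-2y+2F$. Then $(x+b)/2\in x-y+F$ and $(x-b)/2\in y+F$, so
$$1+|b|^2=2\left|\frac{x+b}2\right|^2+2\left|\frac{x-b}2\right|^2\geq4.$$
This contradicts (\ref{three}).

\smallskip

Let $1<t<3/2$. The distance from $x-y$ to $V$ is $a=(t-1)h$, and $0<3a<th\leq1$. Take $c$ from Lemma \ref{L1} and put $q=\sqrt{1-4a^2}$, so that $|c|\leq a/q$ and $|c_V|\leq2a^2/q$. Since $2c-x\in x-2y+F$, we have $|2c-x|\geq|x|$, that is, $\ip{x}{c}\leq|c|^2$. The projection of $x$ to $V$ has length at most $\sqrt{1-9a^2}$. It follows that
$$3a^2<tha\leq|c|^2+|c_V|\sqrt{1-9a^2}\leq\frac{a^2}{q^2}+\frac{2a^2\sqrt{1-9a^2}}{q}.$$
Multiplying by $q^2/a^2$, we find
$$2-12a^2<2\sqrt{(1-4a^2)(1-9a^2)}\leq2-13a^2,$$
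which is false.

\subsection{Proof of Lemma 3}

Let $f_1,\ldots,f_4,y$ be a reduced basis of $M$ with $\rho=|y|\in[1/2,1]$. Let $F=L(f_1,\ldots,f_4)$, and let $a$ be the distance from $y$ to the span of $F$. The number $\rho$ is the least length in a coset generating $M/F$. So it is determined by $F$, and it suffices to count the possible sublattices $F$. Let $a_0>0$ be a small absolute constant.

If $a\geq a_0$, then $F$ is the kernel of a vector of the dual lattice $M^*$ of length $1/a\leq1/a_0$. Such a vector takes integer values of modulus at most $1/a_0$ on a fixed basis of $M$ contained in the unit ball. This leaves $O(1)$ possibilities.

Let $a<a_0$. By Lemma \ref{L1}, rescaled by $\rho$, there is $c\in y+\frac12\sum_if_i+F$ with $0<|c|\leq2a_0$. Put $v=2c$. The vectors
$$v,\quad f_1,\quad f_2,\quad f_3,\quad c+\frac12\sum_if_i$$
form a basis of $M$, and (\ref{gram}) holds with $R=\rho^2$ and $\Delta=|c|^2$. Let $\pi$ be the projection to $v^\perp$. The lattice $\pi(M)$ is generated by the vectors $\pi(f_i)$ and half of their sum, and by (\ref{gram}) the Gram matrix of the $\pi(f_i)$ is $\rho^2I+O(a_0^2)$. The lattice generated by four orthonormal vectors and half of their sum has minimum $1$. Hence, if $a_0$ is small, $\pi(M)$ has minimum at least $1/3$, while $|v|<1/3$.

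Thus $\pm v$ are the shortest non-zero vectors of $M$, and $\pi$ does not depend on the basis. The lattice $\pi(M)$ has $O(1)$ points in the unit ball, so there are $O(1)$ choices for each $\pi(f_i)$. By (\ref{gram}) we also have $|\ip{f_i}{v}|\leq|v|^2/2$, which leaves at most two choices for $f_i$ once $\pi(f_i)$ is known. The lemma is proved.

\subsection{Passes with a short dual vector}

We turn to the Key Lemma, and let $d=6$. At the end of a non-final pass number $j$, the basis consists of a reduced basis of a lattice $M_j$ of rank five and of a vector $x_j$. The next sorting puts one of the first five vectors last. Call it $y_j$, and let $f_{1j},\ldots,f_{4j}$ be the other four. They generate a lattice $F_j$ with span $V_j$. Put
$$B_j=(f_{1j},\ldots,f_{4j},y_j,x_j).$$
The vector $y_j$ is a longest vector of $B_j$, the vector $x_j$ is a shortest vector of $x_j+M_j$, and
\begin{equation}\label{pass}
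\begin{gathered}
|x_j|<|y_j|,\qquad M_j=F_j+\Z y_j,\\
M_{j+1}=F_j+\Z x_j,\qquad x_{j+1}\in y_j+M_{j+1}.
\end{gathered}
\end{equation}
The sorted lengths in the reduced basis of $M_{j+1}$ do not exceed the sorted lengths of $f_{1j},\ldots,f_{4j},x_j$. Thus, if $m_j$ is the sum of the squared lengths in $B_j$, then
\begin{equation}\label{drop}
m_{j-1}-m_j\geq|y_{j-1}|^2-|x_j|^2\geq|y_j|^2-|x_j|^2>0.
\end{equation}
We shall use no other properties of the algorithm. If $d<6$, we add to all bases the same $6-d$ very short vectors, orthogonal to each other and to the lattice. These properties then still hold, so the argument covers all $d\leq6$.

Suppose that the Key Lemma is false. After rescaling, for every $n\geq3$ there are a lattice $\Lambda\subset\R^6$ and a run with more than $n$ non-final passes satisfying $1-1/n<|y_j|\leq1$. These passes are consecutive, since $|y_j|$ does not increase.

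At most six of them have $|x_j|\leq1-1/n$. Indeed, such a pass, unless it is the first one in our range, increases the number of basis vectors of length at most $1-1/n$. Similarly, $|y_j|$ takes any given value at most five times, because each repetition decreases the number of basis vectors of that length.

Let $\xi_j\in\Lambda^*$ vanish on $M_j$ and take the value $1$ at $x_j$. Then $\xi_j$ determines $M_j$, and the distance from $x_j$ to the span of $M_j$ is $1/|\xi_j|$. As $\Lambda$ has a basis in the unit ball, $\Lambda^*$ has at most $(2X+1)^6$ vectors of length at most $X$. By Lemma \ref{L3} and the preceding paragraph, each of them occurs as $\xi_j$ only $O(1)$ times in our range. Taking $X=n^{1/12}$, we discard $O(\sqrt n)$ passes in all. There remain $\gg\sqrt n$ consecutive passes, which we renumber $j=1,2,\ldots$, such that
\begin{equation}\label{stall}
1-\frac1n<|x_j|<|y_j|\leq1,\qquad|\xi_j|>n^{1/12}.
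\end{equation}

\subsection{The remaining passes}

Let $n\to\infty$. By a diagonal argument we may assume that, for each fixed $j$, the vectors of $B_j$ and the subspace $V_j$ converge, and that $B_j$ is sorted by a permutation independent of $n$. Limits are marked with a hat. From now on, a statement about finitely many fixed passes is understood to hold for all large $n$.

Fix $j$ and omit it from $f_{ij}$, $x_j$, $y_j$, $F_j$, $V_j$. By (\ref{pass}) and (\ref{stall}), all vectors of $x+\Z y+F$ and $y+\Z x+F$ have length greater than $1-1/n$. The projections of $x$ and $y$ to $V^\perp$ span a parallelogram of area at most $1/|\xi_j|$. So the projections of $\hat x$ and $\hat y$ to $\hat V^\perp$ are linearly dependent.

It follows that one of the vectors $\hat x$, $\hat y$, $\hat x\pm\hat y$, $\hat x\pm2\hat y$, $\hat y\pm2\hat x$ is within distance $1/3$ of $\hat V$. Indeed, either the shorter projection has length at most $1/3$, or the ratio $t\geq1$ of the two lengths is less than $3$, and then $\min(t-1,|t-2|)\leq t/3$. Now (\ref{babai}) gives $\sum_i|f_i^*|^2\geq32/9-o(1)$, whence $|f_i^*|^2\geq5/9-o(1)$ for every $i$. Thus the $\hat f_i$ are linearly independent, and Lemmas \ref{L1} and \ref{L2} apply to the limit vectors.

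We claim that $\hat y\notin\hat V$. Otherwise Lemma \ref{L1} with $a=0$ gives $z\in y+F$ with $z-\frac12\sum_if_i\to0$. The vectors
$$f_1,\quad f_2,\quad f_3,\quad z,\quad2z-\sum_if_i$$
form a basis of $M_j$, and their squared Gram--Schmidt lengths are at most $1$, $1$, $1$, $1/4+o(1)$, $o(1)$. By (\ref{babai}),
$$|x_j|^2\leq|\xi_j|^{-2}+\frac{13}{16}+o(1),$$
contrary to (\ref{stall}). The same argument with $M_{j+1}$ and $x_{j+1}$ shows that $\hat x\notin\hat V$.

By Lemma \ref{L2}, one of the vectors $\hat x\pm\hat y$ lies in $\hat V$. By Lemma \ref{L1} with $a=0$, there are odd integers $r_i$, independent of $n$, such that
\begin{equation}\label{v}
v_j=2(x_j\pm y_j)+\sum_ir_if_{ij}\to0.
\end{equation}
This is a primitive vector of $\Lambda$.

Next we show that the limits $\hat B_j$ range over a finite set. The first five vectors of $B_{j+1}$, and also $x_{j+1}-y_j$, are integer combinations of $f_{1j},\ldots,f_{4j},x_j$. The limits of the latter vectors are linearly independent. Hence the transition matrix from $B_j$ to $B_{j+1}$ is independent of $n$ for large $n$, and is determined by $\hat B_j$ and $\hat B_{j+1}$. Identify $\Lambda$ with $\Z^6$ by means of $B_1$. Passage to the limit is then a homomorphism $\Z^6\to\R^6$. Its image spans a space of dimension five, and its kernel contains the primitive vector $v=v_1$. So the kernel is $\Z v$ and the image is discrete. All $\hat B_j$ lie in this image and in the unit ball, which proves the finiteness. We also see that $v_j=\pm v$ for all $j$. Put $\eta=|v|$.

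Call $\hat B_j$, together with the permutation that sorts $B_j$, the \textit{pattern} of the pass $j$. Let $Q$ be the number of patterns. Call a pass a \textit{return} if one of the $Q$ preceding passes has the same pattern. Any $Q+1$ consecutive passes include a return. So some pattern has infinitely many returns; let $J$ be the set of all passes with this pattern. If $(b_1,\ldots,b_6)$ is the basis at the first pass of $J$, then
$$B_j=(b_1+k_{1j}v,\ldots,b_6+k_{6j}v),\qquad j\in J,$$
with integers $k_{ij}$ independent of $n$. We estimate the variation of $m_j$ on $J$ in two ways.

\smallskip

For the first estimate let $j\geq2$ and $E_j=m_{j-1}-m_j$. By (\ref{v}), the sixteen vectors $\frac12(v_j+\sum_i\sigma_if_{ij})$ lie in $x_j+M_j$. By (\ref{drop}), their squared lengths are at least $|x_j|^2\geq|y_j|^2-E_j$. Thus (\ref{gram}) shows that the Gram matrix of $f_{1j},\ldots,f_{4j}$ is $|y_j|^2I+O(E_j+\eta^2)$, and that $m_j=6|y_j|^2+O(E_j+\eta^2)$. Given $j,l\in J$ with $j,l\geq2$, choose a unit vector $\alpha\in\R^4$ with $\sum_{i=1}^4\alpha_i(k_{ij}-k_{il})=0$. Then
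$$\sum_{i=1}^4\alpha_if_{ij}=\sum_{i=1}^4\alpha_if_{il}.$$
Computing the squared length of this vector from each of the two Gram matrices, we get $|y_j|^2-|y_l|^2=O(E_j+E_l+\eta^2)$. Therefore, with an absolute implied constant,
\begin{equation}\label{upper}
|m_j-m_l|\ll E_j+E_l+\eta^2.
\end{equation}

\smallskip

For the second estimate put $\gamma_i=\ip{b_i}{v}/\eta^2$, so that
\begin{equation}\label{quad}
|b_i+kv|^2=|b_i|^2+\eta^2(2k\gamma_i+k^2).
\end{equation}
All $B_j$ with $j\in J$ are sorted by the same permutation. Hence, for each $i$, the length $|b_i+k_{ij}v|$ does not increase along $J$. Let $U$ be the set of those $i$ for which the sequence $(k_{ij})_{j\in J}$ is unbounded. By (\ref{drop}) the bases $B_j$ are distinct, so $U$ is non-empty.

If $i\notin U$, then all values of $k_{ij}$ which occur infinitely often give the same length. After removing finitely many elements from $J$, we may assume that these lengths are constant on $J$. If $i\in U$, then $2k\gamma_i+k^2\leq0$ for values $k=k_{ij}$ of arbitrarily large modulus, so $|\gamma_i|\to\infty$ as $n\to\infty$. Put
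$$g=\eta^2\max_{i\in U}|\gamma_i|.$$
Then $\eta^2=o(g)$. Passing to a subsequence, we may assume that the maximum is attained at a fixed index $i_0$. For fixed $j<l$ in $J$, formula (\ref{quad}) and the monotonicity of each length give
$$m_j-m_l=(2+o(1))\,\eta^2\sum_{i\in U}|\gamma_i|\,|k_{ij}-k_{il}|,$$
and so
\begin{equation}\label{lower}
g\,|k_{i_0j}-k_{i_0l}|\leq m_j-m_l\leq3g\sum_{i\in U}|k_{ij}-k_{il}|.
\end{equation}

\smallskip

Let $j\in J$ be a sufficiently late return, and take $j'\in J$ with $j-Q\leq j'<j$. The transition matrix from $B_{j'}$ to $B_j$ is a product of at most $Q$ matrices from a fixed finite set. Since $v$ is a non-zero integer combination of the vectors of $B_{j'}$, the differences $k_{ij}-k_{ij'}$ are bounded independently of $j$. By (\ref{lower}),
$$E_j\leq m_{j'}-m_j\leq Cg,$$
where $C$ does not depend on $j$. Now (\ref{upper}) and the left-hand inequality in (\ref{lower}) show that $|k_{i_0j}-k_{i_0l}|$ is bounded over all late returns $j,l\in J$. In fact they bound it for every $l\in J$ that follows a fixed late return $j$: such an $l$ precedes another return $l'\in J$, and $m_j-m_l\leq m_j-m_{l'}$. This contradicts $i_0\in U$. The Key Lemma is proved.

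\section{Proof of the Theorem}

\subsection{The case $d\leq6$}

Let $\Pi$ and $\Pi'$ be the products of the lengths of the input vectors and of the output vectors. We prove by induction on $d$ that
\begin{equation}\label{ind}
T\ll1+\log(\Pi/\Pi').
\end{equation}
For $d=1$ we have $T=0$. Let $2\leq d\leq6$, and let $\rho$ and $\rho'$ be the largest lengths in the input and in the output. Since the sorted lengths do not increase, $\rho/\rho'\leq\Pi/\Pi'$. Cover $[\rho',\rho]$ by intervals of the form $((1-\e)r,r]$. By the Key Lemma, the number $s$ of passes on the top level satisfies
$$s\ll1+\log(\rho/\rho')\leq1+\log(\Pi/\Pi').$$
Suppose that step 2 of the $j$-th pass divides the product of the lengths by $q_j\geq1$. Then $q_1\cdots q_s\leq\Pi/\Pi'$, and the induction hypothesis gives
$$T\ll\sum_{j=1}^s(1+\log q_j)\leq s+\log(\Pi/\Pi').$$
This proves (\ref{ind}). Since $\Pi\leq\rho^d$ and $\Pi'\geq\lambda_1^d$, the first assertion of the Theorem follows.

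\subsection{The case $d=7$}

Let $e_1,\ldots,e_7$ be the standard basis of $\Z^7$. Put
$$f_i=8Ne_i\quad(1\leq i\leq5),\qquad y_k=(-1)^k\,2N(e_1+\ldots+e_5)+ke_6+6Ne_7.$$
Then $|y_k|^2=56N^2+k^2$, so for $3N\leq k\leq4N$
$$|f_i|^2=64N^2<|y_k|^2\leq72N^2.$$
We start from the basis $f_1,\ldots,f_5,y_{4N-1},y_{4N}$. Suppose that a pass begins with the vectors
\begin{equation}\label{state}
f_1,\ \ldots,\ f_5,\ y_{k-1},\ y_k,\qquad3N+2\leq k\leq4N,
\end{equation}
up to order and signs. Step 1 arranges them in the order shown, up to a permutation of the $f_i$. Step 2 changes none of the vectors, because the $f_i$ are orthogonal and the first five coordinates of $y_{k-1}$ have modulus $2N<4N$.

Step 3 looks for a shortest vector in the union of the cosets
$$y_k-ry_{k-1}+L(f_1,\ldots,f_5),\qquad r\in\Z.$$
If $|r-1|\geq2$, the last coordinate alone contributes at least $144N^2$ to the squared length. If $r=1$, the first five coordinates are congruent to $4N$ modulo $8N$ and contribute at least $80N^2$. For $r=0$ the unique shortest vector of the coset is $y_k$, and for $r=2$ it is $-y_{k-2}$. Thus step 3 must replace $y_k$ by $-y_{k-2}$.

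Since $|y_{k-2}|<|y_{k-1}|$, the pass is not final, and the next one begins with the vectors (\ref{state}) for $k-1$ in place of $k$. This happens for $k=4N,4N-1,\ldots,3N+2$. Hence $T\geq N-1$.

\subsection{The case $d>7$}

Add the vectors $9Ne_8,\ldots,9Ne_d$ to the basis just constructed. They are longer than the first seven vectors. So the first call of $G_7$ in the recursion is made on those seven vectors, and again $T\geq N-1$. The Theorem is proved.

\end{document}
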